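\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{maincor}{Corollary~\ref{cor:locus}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SO}{SO}

\title{Equivariant irrationality of special symmetric Verra fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

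\begin{document}

\begin{abstract}
We prove that a $\ZZ/2$-rational symmetric Verra fourfold has an associated K3
surface with a Nikulin involution and an invariant nef class of bounded square.
Consequently, Fay's $\ZZ/2$-irrationality theorem holds for the very general
member of all but finitely many hypersurfaces in the family. It does not hold
for every smooth member: we construct $\ZZ/2$-rational examples.
\end{abstract}

\maketitle

\section{Introduction}

The theory of atoms of Katzarkov--Kontsevich--Pantev--Yu~\cite{KKPY} extracts
birational invariants from Iritani's decomposition of the quantum cohomology of
a blowup~\cite{Iri1}. Its equivariant form is due to
Cavenaghi--Katzarkov--Kontsevich~\cite{CKK}. For fourfolds, a preprint of
OpenAI~\cite{OAI} and work of Gu\'er\'e~\cite{Gue} refine these invariants to
integral transcendental lattices. The former combines this with the Sarkisov
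program to treat cubic fourfolds on Hassett divisors of large discriminant. The
latter deduces that a very general Verra fourfold is irrational.

A \emph{symmetric Verra fourfold} is a smooth double cover
\[
  X=\{w^2=f(x,y)\}\longrightarrow\PP^2\times\PP^2,
\]
where $f$ has bidegree $(2,2)$ and $f(x,y)=f(y,x)$. These fourfolds are
parametrized by an open set $\mathcal U\subset\PP^{20}$, and they carry the
involution $\epsilon(x,y,w)=(y,x,w)$.

\begin{definition}
We call $X$ \emph{$\ZZ/2$-rational} if some birational map $X\rto\PP^4$
conjugates $\epsilon$ to a regular involution, and \emph{$\ZZ/2$-irrational}
otherwise.
\end{definition}

Fay~\cite[Theorem~6.4]{Fay} proved that $X$ is $\ZZ/2$-irrational when it has no
nonzero invariant primitive Hodge class. This leaves out a dense union of
infinitely many Noether--Lefschetz divisors in $\mathcal U$. Obstructions to
ordinary rationality cannot help there, because every symmetric Verra fourfold
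is rational (Proposition~\ref{prop:rational}). Our main result is an obstruction
with no genericity hypothesis. We write $T$ for the integral transcendental
lattice.

\begin{mainthm}
There is a constant $C$ with the following property. If a symmetric Verra
fourfold $X$ is $\ZZ/2$-rational, then there are a projective K3 surface $S$
with a Nikulin involution, an integral Hodge isometry $T(X)\cong T(S)(-1)$, and
a nonzero invariant nef class $L\in\NS(S)$ with $L^2\le C$.
\end{mainthm}

\begin{maincor}
The $\ZZ/2$-rational members of $\mathcal U$ lie in the union of finitely many
hypersurfaces and countably many subvarieties of codimension at least two. In
particular, a very general pencil has only finitely many $\ZZ/2$-rational
members.
\end{maincor}

Proposition~\ref{prop:rankone} gives the precise statement on the
Noether--Lefschetz divisors, with an explicit arithmetic test. One might hope
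that every member of $\mathcal U$ is $\ZZ/2$-irrational. This is false:
Proposition~\ref{prop:linear} gives a nine-parameter family of counterexamples.

\begin{remark}
The constant $C$ is not effective. We do not prove that the $\ZZ/2$-rational
members lie in a proper Zariski closed subset of $\mathcal U$.
\end{remark}

We follow the strategy of~\cite{OAI}, which is to compute an invariant of
Lin--Shinder~\cite{LS} once by weak factorization and once by Sarkisov links.
The two correction terms in Section~\ref{sec:sarkisov} are also modelled on that
paper. Its vanishing theorem concerns K3 surfaces of Picard number one without
automorphisms, whereas ours have Picard number at least nine, and we do not use
its results. Besides the group action, there are two new steps. We recognize the
K3 surface by a symmetry of big quantum cohomology
(Proposition~\ref{prop:nikulin}), and we compare fibrations on the base of a
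conic bundle by an estimate along a rational curve (Lemma~\ref{lem:branch}).

\section{Integral Hodge invariants}

Throughout, $G=\ZZ/2$ and varieties are complex and projective. If $Y$ is a
smooth surface or a smooth rationally connected fourfold, let $T(Y)$ be the
orthogonal complement of the Hodge classes in its middle integral cohomology
modulo torsion. For points and curves put $T(Y)=0$. In each case
$H^{\mathrm{even}}(Y,\QQ)$ is the direct sum of $T(Y)_\QQ$ and the Hodge classes.
For a surface, $T(Y)(-1)$ is the Tate twist with the opposite form.

Let $Y$ be a smooth $G$-variety of one of these kinds, whose components form one
orbit. Let $\tau=\sum t^i\alpha_i$, where $\alpha_0=1,\alpha_1,\dots$ is a
homogeneous basis of the $G$-invariant rational Hodge classes. We identify
Novikov monomials $Q^d$ and $Q^{d'}$ when $d$ and $d'$ have the same degree on
every invariant divisor. Let $\kappa$ be big quantum multiplication by
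\[
  c_1(Y)+\sum_i\bigl(1-\tfrac12\deg\alpha_i\bigr)t^i\alpha_i .
\]
It commutes with $G$ and with the Hodge group. By the divisor and dimension
axioms, its entries lie in the domain $R_Y$ of series
$\sum_dQ^de^{\tau\cdot d}p_d$, where each $p_d$ is a polynomial in the $t^i$ with
$\deg\alpha_i\ne2$.

\begin{definition}[Atoms and their types]
An \emph{atom} of $Y$ is a generalized eigenspace $E$ of $\kappa$ over an
algebraically closed field containing $R_Y$. Let $N$ be the nilpotent part of
$\kappa|_E$. The \emph{type} of $E$ consists of:
\begin{enumerate}
\item the Jordan types of $N$ on the four summands of $E$ defined by parity and
by the characters of $G$;
\item the isomorphism class of $T(Y)\cap E$ as a lattice with Hodge structure and
$G$-action, twisted by $(-1)$ if $Y$ is a surface.
\end{enumerate}
We write $[Y]$ for the sum of the types of the atoms of $Y$, in the free abelian
group on types.
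\end{definition}

Let $i\colon Z\hookrightarrow Y$ be a smooth $G$-stable centre of codimension
$r\ge2$ whose components form one orbit. Let $\varphi\colon\widetilde Y\to Y$ be
the blowup, with exceptional divisor $j\colon D\hookrightarrow\widetilde Y$ and
projection $\pi\colon D\to Z$. We use the following statement. It is
\cite[Theorem~5.18]{Iri1}, restricted to invariant Hodge parameters by means of
the Hodge equivariance in~\cite{Iri2} and the $G$-equivariance
in~\cite[Theorem~5.2]{Fay}.

\begin{theorem}[Blowup decomposition]\label{thm:iritani}
Send the Novikov monomials of $\widetilde Y$ and $Z$ to
$Q^{\varphi_*d}\fq^{-D\cdot d}$ and $Q^{i_*d}\fq^{-c_1(N_{Z/Y})\cdot d/(r-1)}$.
Over $\widehat R=\CC[\fq^{\pm1/(2r-2)}][[Q,\tilde\tau]]$ there are a change of
variables $\tilde\tau\mapsto(\tau,\varsigma_0,\dots,\varsigma_{r-2})$ and an
isomorphism
\[
  \Psi\colon H^*(\widetilde Y)\otimes\widehat R[[z]]\longrightarrow
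  \bigl(H^*(Y)\oplus H^*(Z)^{\oplus(r-1)}\bigr)\otimes\widehat R[[z]]
\]
with the following properties.
\begin{enumerate}
\item After subtracting their values at $Q=\tilde\tau=0$, the components of
$\tau$ and of the $\varsigma_l$ form a system of formal coordinates.
\item $\Psi$ intertwines the quantum connections. These consist of
$z\partial_z-z^{-1}\kappa+\mu$, where $\mu=\frac12(\deg-\dim)$, and of operators
$\partial+z^{-1}C_\partial$ with $C_\partial$ independent of $z$, where
$\partial$ is a derivation in $\tilde\tau$ or a logarithmic derivation in $Q$.
\item $\Psi$ preserves parity and commutes with $G$ and the Hodge group.
\item The components $\Psi_Y$ and $\Psi_Z$ are homogeneous of degrees $0$ and
$-r$, where $\deg\fq=2r-2$. At $Q=\tilde\tau=0$ we have
$\Psi_Y(\varphi^*\alpha)=\alpha+O(\fq^{-1})$. If $r=2$, then at the same point
$\Psi(\varphi^*\alpha+j_*\pi^*\beta)=(\alpha,c\beta)+O(\fq^{-1})$ with
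$c\in\CC^*$.
\end{enumerate}
\end{theorem}

The next lemma is due to Gu\'er\'e~\cite[Section~2]{Gue}. We include a short
proof.

\begin{lemma}\label{lem:constant}
On $T(\widetilde Y)=T(Y)\oplus T(Z)(-1)$, the map $\Psi$ is
$(\alpha,\beta)\mapsto(\alpha,c\beta)$.
\end{lemma}

\begin{proof}
By (3), $\Psi$ restricts to a map $\sum_k\Psi_kz^k$ between the transcendental
parts, and $\mu=0$ on both. Let $\kappa'$ be the operator on the target, and put
$\mathrm{ad}(A)=\kappa'A-A\kappa$. The equation in the $z$-direction reads
\[
  \mathrm{ad}(\Psi_0)=0,\qquad \mathrm{ad}(\Psi_{k+1})=k\Psi_k .
\]
So every $\Psi_k$ lies in the generalized kernel of $\mathrm{ad}$, which is
killed by a fixed power $\mathrm{ad}^n$. For $k\ge1$, $\Psi_k$ is a multiple of
$\mathrm{ad}^n(\Psi_{k+n})$ and therefore vanishes. The coefficient of $z^0$ in
each remaining equation now gives $\partial\Psi_0=0$. Thus $\Psi_0$ equals its
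value at $Q=\tilde\tau=0$. By homogeneity this value does not involve $\fq$, and
(4) computes it.
\end{proof}

\begin{proposition}[Additivity]\label{prop:add}
We have $[\widetilde Y]=[Y]+(r-1)[Z]$.
\end{proposition}

\begin{proof}
The ring $R_{\widetilde Y}$ embeds in $\widehat R$. So do $R_Y$ and each copy of
$R_Z$. Indeed, in the coordinates of (1) the polynomials $p_d$ are only
translated, finitely many $d$ contribute to each power of $Q$, and their
exponentials are linearly independent. Hence types can be computed over
$\widehat R$, where $\Psi|_{z=0}$ conjugates $\kappa$ to the direct sum of the
operators of $Y$ and of the copies of $Z$.

Each summand has its own coordinate along the unit class. This coordinate
translates the eigenvalues of that summand and does not occur in the others. The
summands therefore have disjoint spectra. Now (3) matches the Jordan types, and
Lemma~\ref{lem:constant} matches the lattices.
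\end{proof}

\begin{lemma}[Surface centres]\label{lem:surface}
Let $Z$ be a $G$-surface as above with $p_g(Z)>0$, and let $S$ be its minimal
model. Exactly one atom of $Z$ has a nonzero lattice. Its type is that of
$H^*(S)$, with lattice $T(S)$ and with $N$ equal to cup product by
$c_1(S)-t\,[\mathrm{pt}]$, where $t$ is the coordinate of the point class.
\end{lemma}

\begin{proof}
The map $Z\to S$ is a sequence of blowups of $G$-orbits of points, so
Proposition~\ref{prop:add} reduces us to $Z=S$. Since $K_S$ is nef, unpointed
genus-zero stable maps of class $d\ne0$ have virtual dimension
$-K_S\cdot d-1<0$. Hence the quantum product is the cup product.
\end{proof}

\section{Symmetric Verra fourfolds}

Let $H_1,H_2$ be the pullbacks to $X$ of the two hyperplane classes. Let
$V\subset H^4(X,\QQ)$ be the orthogonal complement of $H_1^2,H_1H_2,H_2^2$, and
let $V^\pm$ be its eigenspaces under $\epsilon^*$. We take three facts from Fay's
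paper.
\begin{enumerate}
\item[(F1)] $X$ has no odd cohomology, $\dim V^+=14$, $\dim V^-=7$, and
$H^{3,1}(X)$ is a line in $V^+_\CC$. The fixed locus is a double plane branched
over a smooth quartic \cite[Section~3]{Fay}.
\item[(F2)] The period map of $V^+$ is a submersion at a general point of
$\mathcal U$ \cite[Proposition~4.3]{Fay}.
\item[(F3)] At $\tau=0$, the generalized kernel of $\kappa$ contains $V$. It has
dimension $24$, and its invariant part has dimension $16$
\cite[Propositions~6.2 and~6.3]{Fay}.
\end{enumerate}
Let $M(X)$ be the lattice of integral Hodge classes in $V^+$. It is positive
definite, and $V^+=M(X)_\QQ\oplus T(X)_\QQ$.

\subsection{Rationality}

\begin{proposition}\label{prop:rational}
Every symmetric Verra fourfold is rational.
\end{proposition}

\begin{proof}
Consider a general, not necessarily symmetric, form
\[
  f=x_0^2y_0^2+y_0y_1q_1(x)+y_0y_2q_2(x)+(\text{terms quadratic in }y_1,y_2).
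\]
Its zero locus is smooth: use Bertini's theorem away from $y_1=y_2=0$, and note
that $x_0,q_1,q_2$ have no common zero. The double cover contains a plane over
$y_1=y_2=0$. Deforming to $X$, we obtain $\gamma\in H^4(X,\ZZ)$ with
$\gamma H_1^2=1$ and $\gamma H_2^2=0$.

The class $\gamma-\epsilon^*\gamma$ is anti-invariant, hence Hodge by (F1). It has
degree one on the fibres of the first projection $X\to\PP^2$, which are quadric
surfaces. Integral Hodge classes of degree four on a quadric fibration over a
surface are algebraic \cite[Corollaire~8.2]{CTV}. So the generic fibre has a
zero-cycle of degree one. It has a rational point by Springer's theorem, and is
therefore rational.
\end{proof}

\subsection{Linearizable members}

With indices modulo $3$, put
\[
  z_i=x_iy_i,\qquad s_i=x_{i+1}y_{i+2}+x_{i+2}y_{i+1},\qquad
  c_i=z_{i+1}-z_{i+2}+a_is_i,
\]
and consider the symmetric form
\begin{equation}\label{eq:example}
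  f=\sum_{i=0}^2\bigl(c_i^2-z_i^2+b_iz_is_i+d_is_{i+1}s_{i+2}\bigr).
\end{equation}
On $\Lambda_i=\{x_i=y_i=0\}$ it restricts to $c_i^2$.

\begin{proposition}\label{prop:linear}
For general $a_i,b_i,d_i\in\CC$, the form \eqref{eq:example} defines a smooth
symmetric Verra fourfold which is $\ZZ/2$-rational.
\end{proposition}

\begin{proof}
Smoothness is checked in Appendix~\ref{app:smooth}. We reduce to the classical
parametrization of a cubic containing two disjoint planes. Put
$\ell=z_1-z_2+a_0s_0-a_1s_1-a_2s_2$. Then
\[
  f=\ell^2\text{ on }\Lambda_0,\qquad f=(\ell+z_0)^2\text{ on }\Lambda_1,\qquad
  f=(\ell-z_0)^2\text{ on }\Lambda_2 .
\]
In the chart $x_0=y_0=1$, with $v=w-\ell$, the equation of $X$ is
\[
  F=v^2+2v\ell+\ell^2-f=0 .
\]
The first identity shows that $F$ has degree at most three. The other two show
that $F$ vanishes on the planes $\{x_1=y_1=0,\ v=1\}$ and
$\{x_2=y_2=0,\ v=-1\}$. Hence the birational substitution
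\[
  (x_1,y_1)=(1-v)(\xi_1,\eta_1),\qquad (x_2,y_2)=(1+v)(\xi_2,\eta_2)
\]
gives $F=(1-v^2)(Av+B)$ with $A,B\in\CC[\xi,\eta]$.

We have $A\ne0$, since $F$ contains the monomial $2vx_1y_1$. Neither $1-v$ nor
$1+v$ divides $Av+B$, since otherwise $X$ would be singular along one of the
planes. Thus $v=-B/A$ on $X$, and $(\xi_1,\xi_2,\eta_1,\eta_2)$ is a birational
map to $\mathbb A^4$. It turns $\epsilon$ into the linear involution
$\xi\leftrightarrow\eta$.
\end{proof}

\section{The associated Nikulin surface}

Fix a K3 surface $S$ with a $G$-action. For an irreducible variety $E$ with a
birational $G$-action, put $u(E)=1$ if the maximal rationally connected (MRC)
quotient of $E$ is $G$-birational to $S$, and $u(E)=0$ otherwise. A prime divisor
which is not $G$-stable is given the value $0$. For a $G$-birational map
$\phi\colon Y\rto Y'$ of normal varieties, set
\[
  c_S(\phi)=\sum_{E\text{ contracted by }\phi^{-1}}u(E)
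  \;-\sum_{E\text{ contracted by }\phi}u(E),
\]
as in~\cite{LS}. Viewing prime divisors as valuations shows that $c_S$ is
additive under composition.

A Nikulin involution is a nontrivial symplectic involution of a K3 surface. Its
invariant lattice in $H^2$ is $U^3\oplus E_8(-2)$, of rank $14$ and determinant
$-2^8$ \cite{vGS}.

\begin{proposition}\label{prop:nikulin}
Let $\phi\colon\PP^4\rto X$ be $G$-birational. There is a projective K3 surface
$S$ with a Nikulin involution such that $T(S)(-1)\cong T(X)$ and
$c_S(\phi)\ne0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the atom of $X$.} We use monodromy; compare~\cite{BFGMP}. By (F2),
the generic Hodge group of $V^+$ is $\SO(V^+)$. The connected algebraic monodromy
group is normal in it \cite{And}, and is nontrivial because the period map is not
constant. It is therefore $\SO(V^+)$. A subgroup of finite index of the monodromy
acts trivially on the rest of the cohomology, since $V^-$ is definite. By
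deformation invariance, the Gromov--Witten invariants of $X$ are
$\SO(V^+)$-invariant.

The component of $\tau$ in $V^+$ is the generic vector of $M(X)$, so it is zero
or non-isotropic. Let $P$ be its orthogonal complement in $V^+$, over the field
of coefficients. Then $\dim P\ge13$ and $T(X)\subset P$. The Lie algebra
$\mathfrak{so}(P)$ kills $\tau$, so it commutes with $\kappa$. Hence $\kappa$
preserves $P$ and $P^\perp$, and is scalar on $P$. Let $E$ be the atom containing
$P$. Then
\[
  T(X)\cap E=T(X),\qquad E^G=P\oplus J,\qquad N|_P=0,
\]
where $J=E^G\cap P^\perp$ is stable under $N$.

By Hensel's lemma, the generalized kernel in (F3) deforms to a sum of atoms
$\widehat E$, with $\dim\widehat E=24$ and $\dim\widehat E^G=16$. The eigenvalue
on $H^{3,1}(X)$ vanishes at $\tau=0$, so $E\subset\widehat E$. In particular
$\dim J\le3$. Every atom contains a nonzero invariant vector, namely its
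component of the unit. Therefore
\begin{equation}\label{eq:full}
  \dim J=3\quad\Longrightarrow\quad E=\widehat E .
\end{equation}

\emph{Step 2: centres of the same type.} Suppose that a centre $Z$ has an atom of
the same type as $E$. By Lemma~\ref{lem:surface}, $Z$ is a surface whose minimal
model $S$ has $T(S)(-1)\cong T(X)$. So $S$ is connected with $p_g=1$, and $G$
fixes its two-form. It is regular because $E$ has no odd part. Noether's formula
gives
\[
  \dim E=24-K_S^2 .
\]
Assume that $K_S$ is not numerically trivial. By Lemma~\ref{lem:surface}, $N$ has
rank two on $E^G$, hence on $J$. A nilpotent operator of rank two on a space of
dimension at most three is a Jordan block of size three. Thus $\dim J=3$ and
$N^2\ne0$. The second condition gives $K_S^2\ne0$, while \eqref{eq:full} gives
$\dim E=24$. This is a contradiction, so $S$ is a K3 surface. As
$\dim E^G\le16$, the action of $G$ on $S$ is not trivial.

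\emph{Step 3: counting.} Factor $\phi$ into blowups and blowdowns along smooth
$G$-stable centres \cite{AKMW}, one orbit of components at a time. The type of
$E$ has coefficient $1$ in $[X]-[\PP^4]$. By Proposition~\ref{prop:add} and
Lemma~\ref{lem:surface}, this coefficient is $\sum_Sc_S(\phi)$, summed over the
$G$-isomorphism classes of the K3 surfaces found in Step~2. Some term is nonzero.
\end{proof}

\section{The equivariant Sarkisov obstruction}\label{sec:sarkisov}

An \emph{invariant pencil} on a $G$-surface is a dominant $G$-equivariant
rational map to a curve. Its genus is the geometric genus of a component of a
general fibre. In this section we prove the following.

\begin{theorem}\label{thm:sarkisov}
There is a constant $g_0$ with the following property. Let $\phi$ be a
$G$-birational map between smooth Fano fourfolds of invariant Picard number one,
and let $S$ be a K3 surface with a $G$-action. If $c_S(\phi)\ne0$, then $S$ has
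an invariant pencil of genus at most $g_0$.
\end{theorem}

Below, ``bounded'' means bounded independently of $S$ and $\phi$. We take $g_0$
larger than the finitely many genus bounds that arise, and we assume that $S$ has
no invariant pencil of genus at most $g_0$. We must show that $c_S(\phi)=0$.

\begin{lemma}\label{lem:cover}
Let $\Sigma$ be a normal $G$-surface and $\Theta\subsetneq\Sigma$ a closed
subset. Let $S\rto\Sigma$ be a dominant equivariant map of degree at most $14$,
such that the normalization of $\Sigma$ in $\CC(S)$ is \'etale outside $\Theta$.
Then none of the following can hold.
\begin{enumerate}
\item $\Sigma$ has an invariant pencil of bounded genus whose normalized general
member has boundedly many points over $\Theta$.
\item $(\Sigma,\Theta)$, with its $G$-action, lies in a bounded family.
\item $\Sigma$ is smooth, $\Theta$ is a $G$-stable simple normal crossing
divisor, and $K_\Sigma+\eta\Theta$ is not pseudoeffective, for a fixed
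$\eta\in(0,\frac12]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), the Hurwitz formula gives an invariant pencil of bounded genus on
$S$. In case (2), a nonconstant invariant rational function of bounded degree
puts us in case (1).

In case (3), run the equivariant minimal model program for the $\frac12$-lc pair
$(\Sigma,\eta\Theta)$. If it ends with a fibration over a curve, the general
fibre is rational and meets $\Theta$ in fewer than $2/\eta$ points, which is case
(1). Otherwise it ends with a $\frac12$-lc del Pezzo surface on which
$-(K+\eta\Theta)$ is ample. Such surfaces are bounded \cite{Ale}, the degree of
$\Theta$ is then bounded, and $G$ acts linearly in a pluri-anticanonical
embedding. After adding the singular points to $\Theta$, this is case (2).
\end{proof}

\subsection{Links and vertical divisors}

A \emph{node} is a terminal $G$-Mori fibre space $Y\to B$. We use the Sarkisov
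program of Hacon--McKernan~\cite{HM13}, run with invariant divisors on an
equivariant resolution; see~\cite{Pro} for the equivariant minimal model program
and \cite[Sections~3--4]{BLZ} for the description of links by rank two
fibrations. It writes $\phi$ as a composite of links. A link
$\lambda\colon Y/B\rto Y'/B'$ comes with:
\begin{itemize}
\item equivariant morphisms $B\to B_0\leftarrow B'$ with connected fibres;
\item a terminal $G\QQ$-factorial variety $W\to B_0$ of relative invariant Picard
number two, with $-K_W$ nef and big over $B_0$;
\item birational contractions $W\rto Y$ and $W\rto Y'$ over $B_0$, which are the
two ends of the two-ray game.
\end{itemize}
These varieties are of Fano type over $B_0$. So all fibres of $Y\to B$ and
$Y\to B_0$, and hence of $B\to B_0$, are rationally chain connected \cite{HM07}.

For a node, define
\[
  v(Y/B)=\sum_{E\subset Y\text{ not dominating }B}u(E)\;-\sum_{D\subset B}u(D),
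\]
with sums over prime divisors. For all but finitely many $D$, a single divisor
$E$ lies over $D$, and it has rationally connected general fibres. Then
$u(E)=u(D)$ by~\cite{GHS}. We cancel these pairs, so that $v$ is a finite sum.
Given a link, let $c_\hor$ and $v_\hor$ be the parts of $c_S(\lambda)$ and $v$
coming from divisors that dominate $B_0$.

\begin{lemma}\label{lem:link}
For every link,
\[
  c_S(\lambda)-v(Y'/B')+v(Y/B)=c_\hor-v_\hor(Y'/B')+v_\hor(Y/B).
\]
The right side is zero if $\dim B_0=3$.
\end{lemma}

\begin{proof}
Divisors of $Y$ or $Y'$ which do not dominate $B_0$ cancel on the left. Let $D$
be a divisor of $B$ or $B'$ which does not dominate $B_0$ and has $u(D)=1$. Then
$D$ is a non-uniruled surface. By rational chain connectedness, the fibre over
$B_0$ through a general point of $D$ is a point. So $\dim B_0=3$ and $D$ is a
divisor of $B_0$. It then occurs on both $B$ and $B'$, and cancels. Finally, if
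$\dim B_0=3$, the link is an isomorphism on the generic fibres, which are curves.
\end{proof}

\subsection{Links over a surface}

Suppose that $\dim B_0=2$, and put $k=\CC(B_0)$. Let $\Pi$ be the group of pairs
$(g,\gamma)$, where $g\in G$ and $\gamma$ is an automorphism of $\bar k$
extending the action of $g$ on $k$. A finite $\Pi$-set is the same as a finite
\'etale $k$-algebra with a compatible $G$-action. We extend $u$ to such sets by
summing over the $G$-stable fields in the algebra. A one-point set has $u=0$,
since $B_0$ is rational.

The generic fibre $Y_k$ is a smooth geometrically rational surface with $K^2>0$.
If $\dim B=2$, it is a del Pezzo surface of $\Pi$-invariant Picard number one.
Let $\Omega$ be the following set of geometric divisor classes: the two conic
classes in degree $8$; the three conic classes and the two classes defining
contractions to $\PP^2$ in degree $6$; the five conic classes in degree $5$; and
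the empty set otherwise. Put $w(Y_k)=u(\Omega)$.

If $\dim B=3$, then $Y_k\to B_k$ is a conic bundle. Let $I$ be its set of
singular geometric fibres, $m=|I|\le7$, and $\widetilde I$ the set of their
components. Let $\Omega$ be the set of choices of one component in each singular
fibre. Put
\[
  w(Y_k)=u(\Omega)\text{ if }m=2,\qquad w(Y_k)=\tfrac12u(\Omega)\text{ if }m=3,
\]
and $w(Y_k)=0$ otherwise.

\begin{lemma}\label{lem:lsz}
If $\dim B_0=2$, then $c_\hor=w(Y'_k)-w(Y_k)$.
\end{lemma}

This is the computation of Lin--Shinder--Zimmermann~\cite[Proposition~5.5]{LSZ},
with $\Pi$ in place of the Galois group. We verify it in
Appendix~\ref{app:links}. We set
\[
  s_k=w(Y_k)-v_\hor(Y/B)=
  \begin{cases}
    w(Y_k),&\dim B=2,\\
    w(Y_k)-u(\widetilde I)+u(I),&\dim B=3.
  \end{cases}
\]

\begin{remark}\label{rem:tree}
When $\dim B=3$, the sets $I$ and $\widetilde I$, and hence $s_k$, depend only on
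$k$ and on the generic conic over $\CC(B)$ with its $G$-action. To see this, fix
a geometric point $p$ of $B_k$. Over the completed local ring, smooth models of
the conic are the vertices of the Bruhat--Tits tree, and regular models with two
lines as special fibre are its edges. If $p\in I$, relative minimality says that
the stabilizer of $p$ in $\Pi$ inverts the corresponding edge. It then fixes no
vertex and inverts no other edge. In particular, the conic has no smooth
equivariant model at a point of $I$.
\end{remark}

For a node with $\dim B=3$, call a rational curve on a resolution $\widetilde B$
of $B$ a \emph{test curve} if it is free and has bounded degree on $\Delta$. Here
$\Delta$ is the reduced divisorial part of the locus over which
$Y\times_B\widetilde B$ is not smooth. The next lemma replaces the second
Sarkisov factorization of~\cite{OAI}.

\begin{lemma}\label{lem:branch}
Let $k\subset\CC(B)$ come from a link over a surface, at a node with the same
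generic conic as $Y/B$. Suppose that there is a test curve whose general
deformation is not contracted by the rational map defined by $k$. Then $s_k=0$.
\end{lemma}

\begin{proof}
An automorphism of the Picard lattice which fixes the canonical class and the
fibre class exchanges the components of an even number of fibres. So $m\ne1$, and
we may assume that $2\le m\le7$. Let $M$ bound the degree of the test curve on
$\Delta$.

Choose a smooth $G$-model $\Sigma$ of $k$ on which the branch divisor $\Theta$ of
the cover defined by $\widetilde I$ has simple normal crossings. After blowing up
$\Sigma$, we may assume that $\pi\colon\widetilde B\rto\Sigma$ maps no divisor to
a point. Outside a subset of codimension two, $\pi$ is then a morphism of the
local form $(x,y,z)\mapsto(x^e,y)$.

A general deformation $f\colon\PP^1\to\widetilde B$ of the test curve avoids any
given subset of codimension two and is transverse to any given divisor
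\cite[II.3]{Kol}. Let $e_p$ be the exponent at $f(p)$, and put
\[
  g=\pi\circ f,\qquad \delta=-\deg g^*K_\Sigma,\qquad r=\sum_p(e_p-1).
\]
The curve $g$ is nonconstant and moves in a covering family, so $\delta\ge2$.

Pull back the fibration $\pi$ along $g$ and normalize. The map $f$ gives a
section $\sigma$, and the local form shows that the pullback is smooth over
$\PP^1$ along $\sigma$. The normal bundle of $\sigma$ is the pullback of the
saturated kernel of $d\pi$. Thus
\[
  n:=-\sigma^2=\deg f^*K_{\widetilde B}+\delta-r\le\delta-r .
\]
Compactify and resolve away from $\sigma$, and contract the fibre components
which miss $\sigma$. We obtain a $\PP^1$-bundle $R\to\PP^1$, unchanged near
$\sigma$.

The set $I$ defines a reduced multisection $I_R\subset R$ of degree $m$. By
Remark~\ref{rem:tree}, it lies in the preimage of $\Delta$ near $\sigma$, so
$I_R\cdot\sigma\le M$. The discriminant of $I_R\to\PP^1$ is nonzero, of degree
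\[
  (m-1)(mn+2I_R\cdot\sigma).
\]
This degree is nonnegative, so $n\ge-M$ and $r\le\delta+M$. It is also at most
$42\delta+12M$.

Consider the Brauer class of the conic on $R$. Its horizontal ramification is
contained in $I_R$, with residues given by $\widetilde I\to I$. It is unramified
along the fibre over $p$ unless $f(p)\in\Delta$, because that fibre meets
$\sigma$. Let $p$ be a point with $f(p)\notin\Delta$ over which $I_R$ is \'etale.
The ramification divisor is smooth near the fibre over $p$, so the residues are
unramified there by the reciprocity of Artin--Mumford~\cite{AM}. Hence the cover
$g^*\widetilde I$ has at most $42\delta+13M$ branch points.

If $g(p)\in\Theta$, then $p$ contributes $e_p$ to $\deg g^*\Theta$. When $e_p=1$,
it is a branch point of $g^*\widetilde I$. Otherwise $e_p\le2(e_p-1)$. Therefore
\[
  \deg g^*\Theta\le42\delta+13M+2r\le44\delta+15M\le(44+8M)\,\delta .
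\]
For $\eta=1/(45+8M)$, the divisor $K_\Sigma+\eta\Theta$ is negative on a covering
family of curves, so it is not pseudoeffective. The sets which occur in $s_k$
have at most $14$ elements and are unramified outside $\Theta$. They all have
$u=0$ by Lemma~\ref{lem:cover}(3).
\end{proof}

\subsection{Links over a curve or a point}

\begin{lemma}\label{lem:bounded}
For links with $\dim B_0\le1$, the geometric generic fibres over $B_0$ of the
diagrams $W\rto Y\to B$ are bounded, with $W$ taken up to isomorphism in
codimension one. If $B_0$ is a point, they are bounded together with their
$G$-actions.
\end{lemma}

\begin{proof}
This is a standard consequence of Birkar's theorem; compare~\cite{HX}. The
geometric generic fibre of $W$ is a terminal weak Fano variety. By~\cite{Bir},
its anticanonical model has a pluri-anticanonical embedding of bounded degree, in
which $G$ acts linearly if $B_0$ is a point. So these models lie in finitely many
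families. By Noetherian induction it suffices to treat one family, and we may
shrink its base and make finite base changes.

A $\QQ$-factorial terminalization of the generic member is a Mori dream space
\cite{BCHM}. Spread it out, together with a resolution, its finitely many small
$\QQ$-factorial modifications, and all their contractions. The fibres are
rationally connected, so $H^2$ of the resolutions is algebraic, and the rational
class groups of the fibres are constant. The nef cones are spanned by semiample
classes, and each facet is cut out by a curve. For a facet on the boundary of the
movable cone, this curve can be chosen to move in at least a divisor. These
classes and curves spread out as well. Hence all fibres have the same movable
cone and the same chambers, and every rational contraction of a fibre occurs in
the family. This applies to $Y$ and to $B$.
\end{proof}

\begin{lemma}\label{lem:small}
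Let $Y/B$ be an end of a link with $\dim B_0\le1$.
\begin{enumerate}
\item We have $c_\hor=0$ and $v_\hor(Y/B)=0$.
\item If $\dim B=2$, then $w(Y_{\CC(B)})=0$.
\item If $\dim B=3$, there is a test curve whose general deformation is not
contracted by any given dominant rational map from $B$ to a surface.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:bounded} and Noetherian induction. On the geometric generic
fibre, the divisors contracted by $W\rto Y$ and $W\rto Y'$ are bounded. So is the
complement of a dense open subset of $B$ over which $Y$ is flat with integral
rationally connected fibres, and smooth if $\dim B\ge2$. The preimage of this
complement is bounded too. Thus every divisor $E$ left after cancellation in
$c_\hor$ or $v_\hor$ has bounded geometric generic fibre over $B_0$. Suppose that
$u(E)=1$.

If $B_0$ is a point, $E$ lies in a bounded family with $G$-action. The MRC
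fibration of a generic member spreads out over an open set, since rational
connectedness and uniruledness are deformation invariant in smooth families. By
Noetherian induction, $S$ is $G$-birational to a member of a bounded family of
$G$-surfaces. This contradicts Lemma~\ref{lem:cover}(2).

Let $B_0$ be a curve. If $E$ is a surface, then $E\to B_0$ is an invariant pencil
of bounded genus on $S$. If $E$ is a threefold, it is covered by rational curves
contracted over $B_0$, because it is either contracted in the link or vertical
over $B$. These curves are the fibres of $E\rto S$. So $E\to B_0$ factors through
an invariant pencil $S\rto B_0$. Its genus is at most the irregularity of a
component of the geometric generic fibre of $E$, which is bounded. Both cases are
excluded, and (1) follows.

For (2), the set $\Omega$ is unramified wherever $Y\to B$ is smooth. Apply
Lemma~\ref{lem:cover}(1) if $B_0$ is a curve, and Lemma~\ref{lem:cover}(2) if it
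is a point.

For (3), the geometric generic fibre of $B\to B_0$ is rationally connected, of
dimension at least two. A resolution in the bounded family carries a very free
rational curve of bounded degree on $\Delta$. A general such curve avoids any
given subset of codimension two. It therefore lifts, with the same degree, to a
higher resolution defined over $\CC(B_0)$, and gives a test curve in a general
fibre over $B_0$. Its deformations join two general points of that fibre. They
cannot be contracted by a map whose general fibres are curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sarkisov}]
At each end of a link with $\dim B_0\le2$, put $s=s_k$ if $\dim B_0=2$, and $s=0$
otherwise. By Lemmas~\ref{lem:link}, \ref{lem:lsz} and~\ref{lem:small}(1),
$c_S(\lambda)$ is the change of $v+s$ across such a link. Across a link with
$\dim B_0=3$, it is the change of $v$. At the first and last nodes, $v=s=0$.

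Consider two successive links among those with $\dim B_0\le2$. Only links over
threefolds lie between them, so their facing ends have the same base field
$\CC(B)$ and the same generic fibre. It remains to show that they have the same
value of $s$.

This is clear if neither link is over a surface, and in particular if
$\dim B\le1$. If $\dim B=2$, both values equal $w(Y_{\CC(B)})$, by
Lemma~\ref{lem:small}(2). Let $\dim B=3$. If exactly one link is over a surface,
both values vanish by Lemmas~\ref{lem:small}(3) and~\ref{lem:branch}. Otherwise
the links define subfields $k,k'\subset\CC(B)$. If $k=k'$, the values agree by
Remark~\ref{rem:tree}. If $k\ne k'$, a general fibre of either fibration is a
test curve, of degree at most $7$ on $\Delta$, which the other does not contract.
Both values then vanish by Lemma~\ref{lem:branch}.

The sum over all links telescopes to $c_S(\phi)=0$.
\end{proof}

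\section{Special symmetric Verra fourfolds}

\begin{theorem}[Equivariant obstruction]\label{thm:main}
There is a constant $C$ with the following property. If a symmetric Verra
fourfold $X$ is $\ZZ/2$-rational, then there are a projective K3 surface $S$
with a Nikulin involution, an integral Hodge isometry $T(X)\cong T(S)(-1)$, and
a nonzero invariant nef class $L\in\NS(S)$ with $L^2\le C$.
\end{theorem}

\begin{proof}
Take $S$ from Proposition~\ref{prop:nikulin}. Both $X$ and $\PP^4$ are Fano of
invariant Picard number one. By Theorem~\ref{thm:sarkisov}, $S$ has an invariant
pencil of genus $g\le g_0$. We may assume that its fibres are connected. Its
class $L$ is nonzero, nef and invariant. Let $m_i$ be the multiplicities of its
base points, including infinitely near ones. As in~\cite{EL}, adjunction on a
resolution gives $\sum m_i=2g-2$. Hence $L^2=\sum m_i^2\le(2g_0-2)^2$.
\end{proof}

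Since $V^+$ and $H^2(S)^G$ both have dimension $14$, the lattices $M(X)$ and
$\NS(S)^G$ have the same rank. The latter contains an ample class, so we recover
Fay's theorem when $M(X)=0$. The next case is that of a very general point of a
Noether--Lefschetz divisor. Part (2) below is an equivariant counterpart of the
Hasse obstructions in~\cite{Fay2}.

\begin{proposition}\label{prop:rankone}
There is a constant $d_0$ such that, if $M(X)=\ZZ a$ has rank one and $d=a^2$,
then $X$ is $\ZZ/2$-irrational in each of the following cases:
\begin{enumerate}
\item $d>d_0$;
\item some prime $p\equiv5,7\pmod8$ divides $d$ to an odd power.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $X$ is $\ZZ/2$-rational, and take $S$ and $L$ from
Theorem~\ref{thm:main}. Then $L^2>0$, and $T(S)=L^\perp$ in $H^2(S,\ZZ)^G$.
Likewise $T(X)=a^\perp$ in $V^+_\ZZ=V^+\cap H^4(X,\ZZ)$. For a nondegenerate
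primitive sublattice $K\subset\Lambda$ we have
$|\det K^\perp|\le|\det\Lambda|\,|\det K|$. Applying this twice gives
\[
  d\le|\det V^+_\ZZ|\,|\det T(X)|\le2^8\,|\det V^+_\ZZ|\,C .
\]
The lattice $V^+_\ZZ$ does not depend on $X$, which proves (1).

For (2), we first compute $\det V^+$. The spectral sequence with terms
$\widehat H^p(G,H^q(X,\ZZ))$ converges to the Tate cohomology of the fixed locus.
This is concentrated in even degrees, since the fixed locus is a del Pezzo
surface. The rows $q=2,6$ vanish, because these modules are free over $\ZZ[G]$.
The rows $q=0,8$ split off by means of a fixed point. Hence
$H^1(G,H^4(X,\ZZ))=0$. As the eigenspaces of $H^4$ have dimensions $16$ and $8$,
it follows that $H^4(X,\ZZ)\cong\ZZ^8\oplus\ZZ[G]^8$. By unimodularity, the
invariant lattice has determinant $\pm2^8$.

The invariant ambient classes $H_1H_2$ and $H_1^2+H_2^2$ are orthogonal, with
squares $2$ and $4$. So $V^+_\ZZ$ is unimodular at odd primes. It has signature
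$(12,2)$, and its determinant is $2$ modulo squares. Now compare
\[
  T(X)_\QQ\oplus\langle d\rangle\cong V^+,\qquad
  T(X)_\QQ\oplus\langle-L^2\rangle\cong\bigl(U^3\oplus E_8(2)\bigr)_\QQ .
\]
Determinants give $L^2\equiv2d$ modulo squares. Subtracting in the Witt group,
the form $\langle d,2d\rangle$ has zero second residue at every odd prime $p$. If
$p$ divides $d$ to an odd power, this says that $-2$ is a square modulo $p$, that
is, $p\equiv1,3\pmod8$.
\end{proof}

\begin{corollary}\label{cor:locus}
The $\ZZ/2$-rational members of $\mathcal U$ lie in the union of finitely many
hypersurfaces and countably many subvarieties of codimension at least two. In
particular, a very general pencil has only finitely many $\ZZ/2$-rational
members.
\end{corollary}

\begin{proof}
The locus where $M(X)$ contains a nonzero class of square at most $d_0$ is
Zariski closed \cite{CDK}. So is the locus where the period map is not a
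submersion. Both are proper subsets by (F2). Outside them, a $\ZZ/2$-rational $X$
has $\rk M(X)\ge2$, by Proposition~\ref{prop:rankone} and the paragraph preceding
it. Where the period map is a submersion, this condition defines a countable
union of subvarieties of codimension at least two, which are algebraic
by~\cite{CDK}. A very general line avoids all of them, and meets the two closed
subsets in finitely many points.
\end{proof}

\appendix

\section{Smoothness of the linearizable examples}\label{app:smooth}

Fix the $a_i$ in \eqref{eq:example} and let the $b_i$ and $d_i$ vary. We first
locate the common zeros of the six forms $z_is_i$ and $s_{i+1}s_{i+2}$. At such a
point, two of the $s_i$ vanish. The matrix $xy^t+yx^t$ has diagonal entries
$2z_i$, off-diagonal entries $s_i$, and rank at most two. If $s_i\ne0$, then
$z_i=0$ and the $i$th row vanishes. If all $s_i$ vanish, the matrix is diagonal,
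and again some row vanishes. Vanishing of the $i$th row forces $x_i=y_i=0$. By
Bertini's theorem, a general $\{f=0\}$ is therefore smooth outside
$\Lambda_0\cup\Lambda_1\cup\Lambda_2$.

By cyclic symmetry it remains to consider $\Lambda_0=\PP^1\times\PP^1$. A
singular point there lies on the curve $c_0=0$. The normal derivatives
$(\partial_{x_0},\partial_{y_0})$ of $z_1s_1$, $z_2s_2$, $s_0s_1$ and $s_0s_2$
are
\[
  z_1(y_2,x_2),\qquad z_2(y_1,x_1),\qquad s_0(y_2,x_2),\qquad s_0(y_1,x_1).
\]
Off the diagonal, $(y_2,x_2)$ and $(y_1,x_1)$ are independent, and $s_0$ and
$z_1z_2$ do not both vanish. So being singular at such a point imposes two
independent conditions on the parameters. The curve $c_0=0$ meets the diagonal in
finitely many points. They satisfy $x_1x_2\ne0$, so each imposes at least one
condition. A dimension count shows that the general branch divisor is smooth,
and hence so is $X$.

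\section{Links between generic surfaces}\label{app:links}

We prove Lemma~\ref{lem:lsz}. The smooth surface $W_k$ has $\Pi$-invariant Picard
number at most two. If the link does not change the generic fibre and its
fibration, there is nothing to prove. Otherwise $W_k$ is a del Pezzo surface, and
the two ends are its two extremal contractions. Let $P$ and $P'$ be the
$\Pi$-sets of curves contracted by $W_k\to Y_k$ and $W_k\to Y'_k$. The set is
empty at an end which is a conic bundle. Then $c_\hor=u(P)-u(P')$, and we must
prove that
\begin{equation}\label{eq:balance}
  w(Y_k)+u(P)=w(Y'_k)+u(P').
\end{equation}

Let $K$ be the canonical class of $W_k$. If $K^2\le2$, the Bertini or Geiser
involution commutes with $\Pi$ and exchanges the two contractions, which gives
\eqref{eq:balance}. Assume that $K^2\ge3$. If both ends are conic bundles, the
fibre classes $F,F'$ satisfy $F\cdot F'=8/K^2$. So $m\in\{0,4\}$, and both sides
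vanish.

We may now assume that $Y_k$ is a del Pezzo surface of invariant Picard number
one, and we label the link by $(K_{Y_k}^2,|P|)$. The degree $K_{Y_k}^2$ is one of
$9,8,6,5,4$. Let $e_i$ be the classes in $P$, and $e=\sum e_i$. In degree $9$,
let $h$ be the class of a line. In degree $8$, let $h_1,h_2$ be the rulings and
$h=h_1+h_2$. In degree $6$, let $c$ run over the conic classes and $t$ over the
other two classes in $\Omega$. The following table lists the second contraction,
and $\Omega'$ is the set attached to $Y'_k$.
\[
\begin{array}{c|c|l|l}
\text{link}&K_{Y'_k}^2&P'&\Omega'\\\hline
(9,2)&8&h-e&h-e_i\\
(9,3)&9&h-e+e_i&\varnothing\\
(9,5)&5&2h-e&2h-e+e_i\\
(9,6)&9&2h-e+e_i&\varnothing\\
(8,3)&6&h-e&h-e+e_i,\quad h+h_j-e\\
(8,4)&8&h-e+e_i&h+h_j-e\\
(8,5)&5&h+h_j-e&2h-e-e_i\\
(6,2)&6&t-e&-K-c,\quad -K-e+e_i\\
(6,3)&6&-K-c&-K-e_i,\quad -2K-t
\end{array}
\]
In each row the formulas give a $\Pi$-equivariant bijection between
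$\Omega\sqcup P$ and $\Omega'\sqcup P'$, up to a one-point set. This proves
\eqref{eq:balance}. The links $(8,1)$, $(6,1)$, $(5,1)$ and $(5,2)$ are the
inverses of $(9,2)$, $(8,3)$, $(9,5)$ and $(8,5)$.

The four remaining links end in conic bundles. For $(9,1)$ and $(4,1)$ we have
$m=0$ and $m=5$, and both sides vanish. For $(8,2)$ we have $m=2$, and the
components of the singular fibres are the classes $h_j-e_i$. A choice of one
component in each fibre has either $i$ or $j$ constant, so
$\Omega'\cong P\sqcup\Omega$. For $(9,4)$ we have $m=3$, and the components are
the six lines joining the four points. A choice consists either of the three
lines through one point or of the three lines missing it, so
$\Omega'\cong P\sqcup P$. In both cases \eqref{eq:balance} holds.

\end{document}
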